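\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\ave}{\mathbb{E}}
\newcommand{\ee}{\varepsilon}
\newcommand{\con}{{}^\smallfrown}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\meg}{\geqslant}
\newcommand{\mik}{\leqslant}
\newcommand{\w}{\mathrm{W}}
\newcommand{\piv}{\mathrm{piv}}
\newcommand{\dens}{\mathrm{dens}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bj}{\mathbf{j}}

\begin{document}
\title{A density Carlson--Simpson theorem for trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

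\begin{abstract}
We prove an infinite dimensional density Hales--Jewett theorem for words indexed by homogeneous trees. It holds for arbitrary measurable events, and it strengthens the density Carlson--Simpson Theorem even when the tree is a chain.
\end{abstract}

\maketitle

\section{Introduction}
In 1991, H. Furstenberg and Y. Katznelson (see \cite{FK}) established the density version of the Hales--Jewett Theorem \cite{HJ}. The Hales--Jewett Theorem also has an infinite dimensional extension, due to T. Carlson and S. Simpson \cite{CS}, which is the pigeonhole principle behind their Dual Ramsey Theorem. Its density version was obtained by P. Dodos, V. Kanellopoulos and K. Tyros \cite{DKT}, and we begin by recalling it.

An alphabet is a finite set $\Lambda$ with at least two elements, and $[N]$ stands for $\{0,...,N-1\}$. A variable word of length $N$ is a map $w:[N]\to\Lambda\cup\{v\}$ attaining the value $v$. The set $w^{-1}(v)$ is its wildcard set, and the least element of this set is its \emph{pivot}, denoted by $\piv(w)$. Replacing $v$ by a letter $a$ gives a word $w(a)$, and the set $[w]_\Lambda=\{w(a):a\in\Lambda\}$ is a combinatorial line.

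\begin{thm}[Dodos--Kanellopoulos--Tyros]\label{DCS}
Let $A$ be a set of finite words over $\Lambda$ with $\limsup_n|A\cap\Lambda^n|/|\Lambda^n|>0$. Then there exist a word $c$ in $A$ and variable words $w_0,w_1,...$ with pivot $0$ such that $c\con w_0(a_0)\con...\con w_i(a_i)$ belongs to $A$ for all $i$ and all $a_0,...,a_i$ in $\Lambda$.
\end{thm}

This result contains both the density Hales--Jewett Theorem and the density Halpern--L\"auchli Theorem \cite{DKK}.

S. Todorcevic and K. Tyros \cite{TT1,TT2} carried dual Ramsey theory over to words indexed by trees. Their Graham--Rothschild Theorem for trees rests on a Hales--Jewett type theorem for words equipped with a marked leaf or node (see \cite[Section 4]{TT2}). The former result has no density version, as the variable words with a wildcard set of odd cardinality show. We prove that the underlying pigeonhole principle does have one, and in infinite dimensional form.

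\subsection{Strong subtrees}
Let $b$ be a positive integer. We write $b^n$, $b^{<n}$, $b^{<\omega}$ and $b^\omega$ for the sets of sequences in $[b]$ of length $n$, of length less than $n$, of finite length and of infinite length. We write $|s|$ for the length of $s$, $s\rs n$ for its initial segment of length $n$, and $\sqsubseteq$ for the initial segment order.

Let $n_0<n_1<...$ be natural numbers. A \emph{strong subtree} with levels $(n_i)$ is a set $S=\bigcup_iS(i)$ such that $S(i)\subseteq b^{n_i}$, the set $S(0)$ is a singleton, and $S(i+1)$ consists of exactly one extension of $s\con d$ for each $s$ in $S(i)$ and $d$ in $[b]$. A \emph{branch} of $S$ is an element $z$ of $b^\omega$ with $z\rs n_i\in S(i)$ for all $i$.

\subsection{Variable words indexed by trees}
Following \cite{TT2}, we set
\[\w^\uparrow(b,n,\Lambda)=\Lambda^{(b^{<n})}\times b^n.\]
Thus an element of this space is a word indexed by a tree together with a leaf.

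Let $S$ be a strong subtree with levels $(n_i)$. An \emph{$S$-variable word} is a map $f:b^{<\omega}\to\Lambda\cup\{v_s:s\in S\}$ such that, for every $i$ and every $s$ in $S(i)$, the set $f^{-1}(v_s)$ has $\sqsubseteq$-minimum $s$ and is contained in $b^{<n_{i+1}}$. For $\ba=(a_s)_{s\in S}$ in $\Lambda^S$, the word $f(\ba)$ is obtained by putting $a_s$ in place of $v_s$ for every $s$.

\subsection{Main result}
Our density theorem is the following.

\begin{thm}\label{tree_DCS}
Let $b$ be a positive integer, let $\Lambda$ be an alphabet and let $A$ be a subset of $\bigcup_n\w^\uparrow(b,n,\Lambda)$ with
\[\limsup_{n\to\infty}\frac{|A\cap\w^\uparrow(b,n,\Lambda)|}{|\w^\uparrow(b,n,\Lambda)|}>0.\]
Then there exist an infinite strong subtree $S$ and an $S$-variable word $f$ such that $(f(\ba)\rs b^{<|s|},s)$ belongs to $A$ for every $\ba$ in $\Lambda^S$ and every $s$ in $S$.
\end{thm}

The case $b=1$ is Theorem \ref{DCS}. The coloring version of Theorem \ref{tree_DCS} can be approached through words that are constant on each level, but for $b\meg2$ these words have vanishing density. The difficulty is that one and the same word has to serve all the leaves.

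We prove a stronger statement. Let $Y(\Lambda)=\Lambda^{(b^{<\omega})}\times b^\omega$, with the product topology and the uniform product measure $\mu$. In Theorem \ref{tree_DCS}, the $n$-th level of $A$ defines an event in $Y(\Lambda)$ which depends only on the first $n$ levels of the tree. This restriction can be dropped.

\begin{thm}\label{measurable}
Let $(B_n)$ be measurable subsets of $Y(\Lambda)$ with $\limsup_n\mu(B_n)>0$. Then there exist $a_0$ in $\Lambda$, $d_0$ in $[b]$, an infinite strong subtree $S$ with levels $(n_i)$ and an $S$-variable word $f$ such that
\[(f(\ba),z)\in B_{n_i}\]
for every $i$, every $\ba$ in $\Lambda^S$ which equals $a_0$ on $S(i)$, and every branch $z$ of $S$ with $z(n_i)=d_0$.
\end{thm}

So the variables after level $i$ are free, as well as those before it. To our knowledge this is new already for $b=1$. Level $i$ itself has to be frozen, since $B_n$ may prescribe $z(n)$, or the parity of the number of occurrences of a letter in $b^n$.

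\subsection{A Hales--Jewett theorem with weights}
The proof does not use Theorem \ref{DCS}. It is based on a strengthening of the density Hales--Jewett Theorem which controls the pivot.

\begin{thm}\label{WHJ}
For all integers $\ell\meg2$, $r\meg1$ and every $\ee>0$ there exists a positive integer $N_0$ with the following property. For every $N\meg N_0$, every alphabet $\Lambda$ with $\ell$ letters, every $r$-coloring of $\Lambda^N$ and every $u:\Lambda^N\times[N]\to[0,1]$, there exists a variable word $w$ of length $N$ such that $[w]_\Lambda$ is monochromatic and
\[\ave_{a\in\Lambda}\,u(w(a),\piv(w))\meg\ave u-\ee.\]
The least such $N_0$ is called $\mathrm{WHJ}(\ell,r,\ee)$.
\end{thm}

In particular, if $A$ is a dense subset of $\Lambda^N$, then for almost every pair $(x,j)$ in $A\times[N]$ there is a line inside $A$ which passes through $x$ and has pivot $j$ (see Corollary \ref{almost_all}).

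To prove Theorem \ref{WHJ} we show that a new first element can be added to the wildcard set of a sparse random line at almost no cost. The argument adapts the induction on reducible functions which M. Walsh \cite{W} introduced for the convergence of ergodic averages. Section 4 transfers Theorem \ref{WHJ} to trees. There we use the reduction to a single branch from \cite[Section 4]{TT2} and S. Shelah's insensitivity argument \cite{Sh}, both carried out so that the weight is preserved. Theorem \ref{measurable} is proved in Section 5, and products of trees are treated in Section 6.

The density Hales--Jewett Theorem is used as a black box, and we obtain no new information on its bounds.

\section{Background Material}
The symbol $\ave$ denotes an average, which is uniform unless another law is specified. Densities, norms and inner products are taken with respect to the relevant probability measure. If $x$ is a word indexed by a set $X$ and $F\subseteq X$, then $x^{F\to a}$ is the word equal to $a$ on $F$ and to $x$ elsewhere. To fix some parameters \emph{by averaging} means to give them values for which the conditional mean of the function under consideration is at least its mean.

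\subsection{The density Hales--Jewett Theorem}
\begin{thm}[Furstenberg--Katznelson \cite{FK}; see also \cite{Pol}]\label{DHJ}
For every $\ell\meg2$ and $\delta>0$ there exists a positive integer $m=\mathrm{DHJ}(\ell,\delta)$ such that, if $|\Lambda|=\ell$, then every subset of $\Lambda^m$ of density at least $\delta$ contains a combinatorial line.
\end{thm}

\subsection{Random subsets}
Let $P=\prod_lP_l$ and $P'=\prod_lP'_l$ be product probability measures on the same finite product, and let $|G|\mik1$. The standard comparison of the total variation and Hellinger distances gives
\begin{equation}\label{hellinger}
|\ave_PG-\ave_{P'}G|\mik2\Big(\sum_l\sum_\xi\big(\sqrt{P_l(\xi)}-\sqrt{P'_l(\xi)}\big)^2\Big)^{1/2}.
\end{equation}
A \emph{$p$-random subset} of a finite set contains each element independently with probability $p$. We need the following form of the usual bound on influences.

\begin{lem}\label{influence}
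Let $|Z|\mik N$, let $0<q<1$ and let $\alpha$ be a $q$-random subset of $Z$. Let $\psi$ map the subsets of $Z$ into $[-1,1]$, and set $\psi^*(F)=\ave\psi(\alpha\cup F)$. Then the following hold for every $F\subseteq Z$.
\begin{enumerate}
\item[(i)] $\sum_{l\in Z}|\psi^*(F\cup\{l\})-\psi^*(F)|\mik\sqrt{N/q}$.
\item[(ii)] If $p\mik1/2$ and $\beta$ is a $p$-random subset of some $Z'\subseteq Z$, then
\[\ave_\beta|\psi^*(F\cup\beta)-\psi^*(F)|\mik2p\sqrt{N/q}.\]
\end{enumerate}
\end{lem}
\begin{proof}
The functions $\chi_l=(\one[l\in\alpha]-q)/\sqrt{q(1-q)}$ are orthonormal, and
\[\ave\,\psi(\alpha\cup F)\chi_l=\sqrt{q/(1-q)}\,\big(\psi^*(F\cup\{l\})-\psi^*(F)\big).\]
Thus (i) follows from the Bessel and Cauchy--Schwarz inequalities.

For (ii), generate $\beta$ by drawing independent uniform points of $Z'$, their number being Poisson with mean $-|Z'|\ln(1-p)\mik2p|Z'|$. By (i), each draw changes the value of $\psi^*$ by at most $\sqrt{N/q}/|Z'|$ in expectation.
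\end{proof}

\section{A Hales--Jewett type theorem with weights}
In this section we prove Theorem \ref{WHJ}. Let $\Lambda$ have $\ell$ letters. For $y$ in $\Lambda^N$, $a$ in $\Lambda$ and $j$ in $[N]$, we denote by $\beta_a(y,j,p)$ a $p$-random subset of $\{l>j:y(l)=a\}$.

\subsection{Inserting a pivot}
The first lemma says that a sparse random line may be generated from any one of its points.

\begin{lem}\label{switch}
Let $a\neq\gamma$ be letters, let $j\in[N]$, let $E$ be $\emptyset$ or $\{j\}$, and let $|G|\mik1$. Then the quantities
\[\ave_y\one[y\equiv a\text{ on }E]\,\ave_{\beta=\beta_a(y,j,p)}G(y^{E\cup\beta\to\gamma},\beta)\]
and
\[\ave_z\one[z\equiv\gamma\text{ on }E]\,\ave_{\beta=\beta_\gamma(z,j,p)}G(z,\beta)\]
differ by at most $2p\sqrt N$.
\end{lem}
\begin{proof}
The two indicators have the same mean. Given that they equal $1$, the argument $(z,\beta)$ of $G$ has a product law in both cases, and the two laws agree on the coordinates $l\mik j$. For $l>j$, the laws of $(z(l),\one[l\in\beta])$ differ only in that the masses $(1-p)/\ell$ and $1/\ell$ of $(a,0)$ and $(\gamma,0)$ are interchanged. Since $2(1-\sqrt{1-p})^2/\ell\mik p^2$, the result follows from \eqref{hellinger}.
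\end{proof}

Fix a positive integer $m$ and a letter $a$. Let $\Gamma\subseteq\Lambda\setminus\{a\}$, let $\Omega$ be a finite probability space and let $\bff=(f_\gamma)_{\gamma\in\Gamma}$ be real functions on $\Lambda^N\times\Omega$. For $j$ in $[N]$, $0<\lambda\mik N/m$ and $E\in\{\emptyset,\{j\}\}$, we define
\[A^{j,\lambda}_E\bff(y,\omega)=\one[y(j)=a]\;\ave_{1\mik t\mik m}\;\ave_{\beta=\beta_a(y,j,t\lambda/N)}\prod_{\gamma\in\Gamma}f_\gamma(y^{E\cup\beta\to\gamma},\omega)\]
and
\[D^{j,\lambda}(\bff)=\|A^{j,\lambda}_{\{j\}}\bff-A^{j,\lambda}_\emptyset\bff\|_1.\]
The latter quantity measures the effect of adding $j$ to the wildcard set.

\begin{defn}
Let $K\meg2$. A sequence $\lambda_1>...>\lambda_S$ is \emph{$K$-separated} if $\lambda_S\meg K^2$ and $\lambda_{s-1}\meg(Km\lambda_s)^2$ for $s=1,...,S$, where $\lambda_0=N$.
\end{defn}

Subsequences of a $K$-separated sequence are $K$-separated. Moreover, every $p=t\lambda_s/N$ with $1\mik t\mik m$ and $s\meg1$ satisfies $p\sqrt N\mik1/K$.

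\begin{lem}\label{insert}
For every integer $g\meg0$ and every $0<\eta\mik1$ there exist $S$ and $C$, depending only on $g$ and $\eta$, with the following property. If $(\lambda_s)_{s=1}^S$ is $K$-separated, $|\Gamma|=g$ and $|f_\gamma|\mik1$ for all $\gamma$, then for all but at most $CN/K$ elements $j$ of $[N]$ there exists $s$ with $D^{j,\lambda_s}(\bff)\mik\eta$.
\end{lem}
\begin{proof}
We use induction on $g$. For $g=0$ we have $D^{j,\lambda}(\bff)=0$.

Let $g\meg1$. Set $T=\lfloor64/\eta^2\rfloor+1$, let $S',C'$ be given by the inductive assumption for $g-1$ and $1/T$, and set $S=TS'$. By taking $C\meg16T/\eta$, we may assume that $K\meg16T/\eta$. Split $(\lambda_s)_{s=1}^S$ into consecutive groups $\mathcal{G}_1,...,\mathcal{G}_T$ of length $S'$. Pick $\gamma_0$ in $\Gamma$, set $\Gamma'=\Gamma\setminus\{\gamma_0\}$, and write $\bff[h]$ for the family obtained from $\bff$ by replacing $f_{\gamma_0}$ with $h$.

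We scan $[N]$ from left to right. Set $h_1=f_{\gamma_0}$ and $j_0=-1$. Given $h_i$ and $j_{i-1}$, let $j_i$ be the least $j>j_{i-1}$ such that
\begin{equation}\label{large}
\|A_E^{j,\lambda}\bff[h_i]\|_1>\eta/4\quad\text{for some }\lambda\in\mathcal{G}_i\text{ and }E\in\{\emptyset,\{j\}\}.
\end{equation}
If there is no such $j$, we set $j_i=N$ and stop.

Otherwise, by \eqref{large}, there exist $E_i\in\{\emptyset,\{j_i\}\}$, a number $q_i=t\lambda^{(i)}/N$ with $\lambda^{(i)}\in\mathcal{G}_i$ and $1\mik t\mik m$, and a function $\sigma_i:\Lambda^N\times\Omega\to[-1,1]$, vanishing unless $y(j_i)=a$, such that
\begin{equation}\label{correlation}
\ave_{y,\omega}\ave_{\beta=\beta_a(y,j_i,q_i)}\,\sigma_i(y,\omega)\,h_i(y^{E_i\cup\beta\to\gamma_0},\omega)\prod_{\gamma\in\Gamma'}f_\gamma(y^{E_i\cup\beta\to\gamma},\omega)>\eta/4.
\end{equation}
For $z$ in $\Lambda^N$ let $Z_i(z)=\{l>j_i:z(l)=\gamma_0\}$, and for $F\subseteq Z_i(z)$ set
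\[\psi_{i,z,\omega}(F)=\one[z\equiv\gamma_0\text{ on }E_i]\,\sigma_i(z^{E_i\cup F\to a},\omega)\prod_{\gamma\in\Gamma'}f_\gamma(z^{E_i\cup F\to\gamma},\omega).\]
Define $\psi^*_{i,z,\omega}$ as in Lemma \ref{influence}, with $Z=Z_i(z)$ and $q=q_i$, and set
\[\varphi_i(z,\omega)=\psi_{i,z,\omega}^*(\emptyset)\quad\text{and}\quad h_{i+1}=h_i-\tfrac\eta8\varphi_i.\]
We have $|\varphi_i|\mik1$ and $|h_i|\mik T$. Hence \eqref{correlation} and Lemma \ref{switch} give
\[\langle h_i,\varphi_i\rangle\meg\eta/4-2T/K\meg\eta/8.\]
It follows that $\|h_{i+1}\|_2^2\mik\|h_i\|_2^2-\eta^2/64$. Since $\|h_1\|_2\mik1$, the process stops at some step $\tau\mik T$.

To the right of $j_i$, the function $\varphi_i$ can be absorbed into the remaining functions. Let $i<\tau$ and let $\alpha$ be a $q_i$-random subset of $\{l\in[N]:l>j_i\}$. For $x$ in $\Lambda^N$ put $\alpha(x)=E_i\cup(\alpha\cap Z_i(x))$. We define a family $\bff^i=(f^i_\gamma)_{\gamma\in\Gamma'}$, whose auxiliary space consists of the pairs $(\omega,\alpha)$, by
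\[f^i_\gamma(x,\omega,\alpha)=f_\gamma(x,\omega)\,f_\gamma(x^{\alpha(x)\to\gamma},\omega).\]

\begin{claim}\label{reduce}
Let $i<\tau$ and let $\lambda$ belong to a group after $\mathcal{G}_i$. There exist numbers $e_{i,\lambda}(j)\meg0$, for $j>j_i$, with sum at most $13N/K$, such that
\[D^{j,\lambda}(\bff[\varphi_i])\mik D^{j,\lambda}(\bff^i)+e_{i,\lambda}(j).\]
\end{claim}
\begin{proof}[Proof of claim]
Let $j>j_i$ and $E\in\{\emptyset,\{j\}\}$. Consider a term of the average defining $A_E^{j,\lambda}\bff[\varphi_i](y,\omega)$, where $y(j)=a$, and write $F=E\cup\beta$ and $z=y^{F\to\gamma_0}$. The set $Z_i(z)$ is the disjoint union of $Z_i(y)$ and $F$, and $y\equiv a$ on $F$. Therefore
\[\psi^*_{i,z,\omega}(F)=\ave_\alpha\,\rho(y,\omega,\alpha)\prod_{\gamma\in\Gamma'}f_\gamma\big((y^{F\to\gamma})^{\alpha(y)\to\gamma},\omega\big),\]
where
\[\rho(y,\omega,\alpha)=\one[y\equiv\gamma_0\text{ on }E_i]\,\sigma_i(y^{\alpha(y)\to a},\omega).\]
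The function $\rho$ is bounded by $1$ and does not depend on $F$. Also, $\alpha(y^{F\to\gamma})=\alpha(y)$ for every $\gamma$ in $\Gamma'$. So, if in every term we replace the factor $\varphi_i(z,\omega)=\psi^*_{i,z,\omega}(\emptyset)$ by $\psi^*_{i,z,\omega}(F)$, then $A_E^{j,\lambda}\bff[\varphi_i]$ becomes $\ave_\alpha\,\rho\cdot A_E^{j,\lambda}\bff^i$. The two functions obtained in this way, for the two values of $E$, are at $L_1$-distance at most $D^{j,\lambda}(\bff^i)$.

It remains to bound the cost of the replacement. For a fixed $p=t\lambda/N$, Lemma \ref{switch} shows that this cost, in $L_1$, is at most
\[\frac4K+\ave_{z,\omega}\one[z\equiv\gamma_0\text{ on }E]\Big(\ave_{\beta=\beta_{\gamma_0}(z,j,p)}|\psi^*(E\cup\beta)-\psi^*(E)|+|\psi^*(E)-\psi^*(\emptyset)|\Big),\]
where $\psi^*=\psi^*_{i,z,\omega}$. By Lemma \ref{influence}(ii), the first term in the parentheses is at most
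\[2p\sqrt{N/q_i}\mik2m\lambda/\sqrt{\lambda^{(i)}}\mik2/K.\]
The second term vanishes for $E=\emptyset$. For $E=\{j\}$, Lemma \ref{influence}(i) shows that its contributions, summed over $j>j_i$, are at most $\sqrt{N/q_i}\mik N/K$. The total cost over all $j$ and both values of $E$ is thus at most $13N/K$.
\end{proof}

Now let $i\mik\tau$, $j_{i-1}<j<j_i$ and $\lambda\in\mathcal{G}_i$. Then \eqref{large} fails, and $f_{\gamma_0}=h_i+\frac\eta8\sum_{i'<i}\varphi_{i'}$. By Claim \ref{reduce},
\begin{equation}\label{final}
D^{j,\lambda}(\bff)\mik\frac\eta2+\frac\eta8\sum_{i'<i}D^{j,\lambda}(\bff^{i'})+\frac\eta8\sum_{i'<i}e_{i',\lambda}(j).
\end{equation}
For $i\meg2$, glue $\bff^1,...,\bff^{i-1}$ into one family by taking the disjoint union of their auxiliary spaces with equal weights. The value of $D^{j,\lambda}$ on this family is the average of the numbers $D^{j,\lambda}(\bff^{i'})$. By the inductive assumption, for all but $C'N/K$ values of $j$ there exists $\lambda$ in $\mathcal{G}_i$ for which the first sum in \eqref{final} is at most $1$.

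By Markov's inequality, for all but $13TSN/K$ values of $j$ the second sum is at most $1$ for every $\lambda$. Finally we discard the points $j_i$ themselves, of which there are at most $T\mik TN/K$. The lemma follows with $C=TC'+13TS+T+16T/\eta$.
\end{proof}

For $R\subseteq\Lambda^N$, let $\bff_R$ be the family with $\Gamma=\Lambda\setminus\{a\}$, trivial $\Omega$ and $f_\gamma=\one_R$ for all $\gamma$.

\begin{cor}\label{insert_cor}
For all $\ell,m$ and $0<\eta\mik1$ there exist $\lambda_1>...>\lambda_S>0$ such that, for all large $N$, every letter $a$ and every $R\subseteq\Lambda^N$, we have $\ave_j\ave_sD^{j,\lambda_s}(\bff_R)\mik\eta$.
\end{cor}
\begin{proof}
Let $S_0,C$ be given by Lemma \ref{insert} for $\ell-1$ and $\eta/3$. Take $S\meg3S_0/\eta$ and $K\meg2+3C\binom S{S_0}/\eta$, and fix a sequence of length $S$ which is $K$-separated for all large $N$. Apply the lemma to each subsequence of length $S_0$. For all but $\eta N/3$ values of $j$, fewer than $S_0$ indices $s$ satisfy $D^{j,\lambda_s}(\bff_R)>\eta/3$. Since $D^{j,\lambda_s}(\bff_R)\mik1$, the result follows.
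\end{proof}

\subsection{Random lines inside a dense set}
If $Q$ divides $N$, we denote by $\mathcal{P}_Q$ the partition of $[N]$ into $Q$ intervals of equal length. For a function $u$ on $\Lambda^N\times[N]$ and a letter $a$, we set
\[u_a(y,j)=\ell\,\one[y(j)=a]\,u(y,j).\]
Notice that $\ave_au_a=u$.

\begin{prop}\label{lines}
For all $\ell$ and $\delta>0$ there exists $\theta>0$ such that for every $\eta>0$ there exists $Q=Q(\ell,\delta,\eta)$ with the following property. For every large multiple $N$ of $Q$ and every $R\subseteq\Lambda^N$ of density at least $\delta$, there exist, for $j$ in $[N]$ and $a$ in $\Lambda$,
\begin{enumerate}
\item[(i)] a nonnegative measure $\nu_j$ on the variable words $w$ with $\piv(w)=j$ and $[w]_\Lambda\subseteq R$, and
\item[(ii)] a function $G^j_a:\Lambda^N\to[0,1/\theta]$ of mean $1$, supported in $R$, which depends on $j$ only through its interval in $\mathcal{P}_Q$,
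\end{enumerate}
such that, for every $u:\Lambda^N\times[N]\to[-1,1]$ and every $a$,
\begin{equation}\label{compare}
\ave_j\Big|\int u(w(a),j)\,d\nu_j(w)-\langle u_a(\cdot,j),G^j_a\rangle\Big|\mik\eta.
\end{equation}
\end{prop}
\begin{proof}
We may assume that $\delta,\eta\mik1$. Set
\[m=\mathrm{DHJ}(\ell,\delta/2)\quad\text{and}\quad\theta=\frac{\delta}{8m(\ell+1)^m}.\]
Let $(\lambda_s)$ be given by Corollary \ref{insert_cor} for $\eta\theta/(3\ell)$, and take $Q\meg3m\lambda_1/(\eta\theta)$. Below, $o(1)$ refers to $N\to\infty$ and is uniform in $R$, $u$ and $j$.

Let $w_a^{j,p}$ be the random word obtained from a uniform $y$ by writing $v$ on $\beta_a(y,j,p)$. Its wildcard set may be empty. Let $w_a^j$ be this word for $p=t\lambda_s/N$, with $s$ and $t\in\{1,...,m\}$ uniform. By Lemma \ref{switch}, changing the letter $a$ changes the law of $w^j_a$ by $o(1)$ in total variation. We set
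\[H^j_a(y)=\mathbb{P}\big([w_a^j]_\Lambda\subseteq R\,\big|\,y\big)\quad\text{and}\quad\theta^j_a=\ave H^j_a.\]

We first show that $\theta^j_a\meg\theta$, by the averaging argument of Varnavides \cite{V}. Fix $s$ and put $p=\lambda_s/N$. Let $W$ be a random word over $\Lambda\cup\{v_0,...,v_{m-1}\}$ with independent coordinates, defined as follows. The coordinates $l\mik j$ are uniform letters. A coordinate $l>j$ equals each of the $m$ variables with probability $p/\ell$, and otherwise is a uniform letter.

Suppose that $\xi\in(\Lambda\cup\{v\})^m$ has $t$ occurrences of $v$, where $0\mik t\mik m$. In both $W(\xi)$ and $w_a^{j,tp}$, a coordinate $l>j$ equals $v$ with probability $tp/\ell$, and equals any given letter with probability $1/\ell+O(1/N)$. By \eqref{hellinger}, their laws are at distance $o(1)$.

The case $t=0$ shows that the expected density of $\{\xi\in\Lambda^m:W(\xi)\in R\}$ is at least $3\delta/4$ for large $N$. So with probability at least $\delta/4$ this set has density at least $\delta/2$, and then it contains a line. Hence some variable word $\xi$ satisfies $[W(\xi)]_\Lambda\subseteq R$ with probability at least $\delta/(4(\ell+1)^m)$. The corresponding value of $t$ is chosen with probability $1/m$. Thus $\theta_a^j\meg\theta$ for large $N$.

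Let $\widehat w^j_a$ be obtained from $w^j_a$ by writing $v$ at position $j$. Then $\piv(\widehat w^j_a)=j$. With the operators $A$ taken relative to the letter $a$, we have
\[\ave\,u(\widehat w^j_a(a),j)\,\one\big[[\widehat w^j_a]_\Lambda\subseteq R\big]=\ell\,\big\langle u(\cdot,j)\one_R,\ave_sA^{j,\lambda_s}_{\{j\}}\bff_R\big\rangle\]
and
\[\langle u_a(\cdot,j),H^j_a\rangle=\ell\,\big\langle u(\cdot,j)\one_R,\ave_sA^{j,\lambda_s}_\emptyset\bff_R\big\rangle.\]
By the choice of $(\lambda_s)$, the absolute difference of these two numbers has average at most $\eta\theta/3$ over $j$.

Let $j^*$ be the first point of the interval of $\mathcal{P}_Q$ containing $j$. The set $\beta_a(y,j^*,p)$ meets $(j^*,j]$ with probability at most $pN/Q$. Therefore $|H^j_a-H^{j^*}_a|\mik m\lambda_1/Q\mik\eta\theta/3$ pointwise.

We set $G^j_a=H^{j^*}_a/\theta^{j^*}_a$. Fix a letter $a'$, and let $\nu_j$ be the law of $\widehat w^j_{a'}$, restricted to the words $w$ with $[w]_\Lambda\subseteq R$ and divided by $\theta^{j^*}_{a'}$. Replacing $a'$ by $a$ in this definition changes the integral in \eqref{compare} by $o(1)$. Since $\|u_a(\cdot,j)\|_1\mik1$, the left-hand side of \eqref{compare} is at most $2\eta/3+o(1)$.
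\end{proof}

\subsection{Proof of Theorem \ref{WHJ}}
By passing to $(u-\ave u+\ee)/2$ and renaming $\ee$, it suffices to prove the following. If $1/\ee$ is an integer, $N$ is large and $u:\Lambda^N\times[N]\to[-1,1]$ has mean at least $6\ee$, then some monochromatic line $[w]_\Lambda$ satisfies $\ave_au(w(a),\piv(w))>0$.

Set $r_1=r(2\ell/\ee+1)^\ell$ and $\delta=\ee/(\ell r_1)$. Let $\theta$ be given by Proposition \ref{lines}, and take an integer $T\meg\ell^2/(\ee\theta)^2$. Define
\[Q_0=1\quad\text{and}\quad Q_{i+1}=Q_i\cdot Q(\ell,\delta,\ee/Q_i).\]
By discarding fewer than $Q_T$ final positions and fixing their letters by averaging, we may assume that $Q_T$ divides $N$ and that $\ave u\meg5\ee$.

Let $u_a^i(y,j)$ be the average of $u_a(y,\cdot)$ over the interval of $\mathcal{P}_{Q_i}$ containing $j$. The differences $u_a^{i+1}-u^i_a$ are orthogonal and $|u_a|\mik\ell$. Hence there exists $i<T$ with
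\begin{equation}\label{stable}
\ave_a\|u_a^{i+1}-u_a^i\|_1\mik\ee\theta.
\end{equation}

For each $I$ in $\mathcal{P}_{Q_i}$, partition $\Lambda^N$ into at most $r_1$ monochromatic sets, on each of which every function $u_a^i(\cdot,j)$ with $j\in I$ varies by at most $\ee$. Let $\mathcal{R}_I$ consist of the parts of density at least $\delta$. Apply Proposition \ref{lines}, with $\eta=\ee/Q_i$, to each $R$ in $\mathcal{R}_I$, and denote the resulting objects by $\nu_{j,R}$ and $G^j_{a,R}$. For $j$ in $I$, set
\[\nu_j=\sum_{R\in\mathcal{R}_I}\dens(R)\,\nu_{j,R}\quad\text{and}\quad G_a(\cdot,j)=\sum_{R\in\mathcal{R}_I}\dens(R)\,G^j_{a,R}.\]
The function $G_a$ takes values in $[0,1/\theta]$ and, as a function of $j$, is constant on the intervals of $\mathcal{P}_{Q_{i+1}}$. When the average in \eqref{compare} is restricted to $j\in I$, it is at most $\ee$. Using also \eqref{stable}, we obtain
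\[\begin{split}
\ave_j\int\ave_au(w(a),j)\,d\nu_j(w)&\meg\ave_a\langle u_a,G_a\rangle-\ee\\
&=\ave_a\langle u^{i+1}_a,G_a\rangle-\ee\meg\ave_a\langle u^i_a,G_a\rangle-2\ee.
\end{split}\]
Each $G^j_{a,R}$ has mean $1$ and is supported in $R$, where $u^i_a(\cdot,j)$ varies by at most $\ee$. The parts outside $\mathcal{R}_I$ have total density at most $\ee/\ell$. Hence $\langle u_a^i,G_a\rangle\meg\ave u_a-2\ee$, and the left-hand side above is at least $\ave u-4\ee>0$.

The measure $\nu_j$ is carried by variable words with pivot $j$ whose lines are monochromatic. One of these words is as required, and the proof is complete.\qed

\section{A Hales--Jewett type theorem with weights for words indexed by trees}

\subsection{Lines and frames}
Let $M\meg0$. An \emph{$M$-frame} in $\w^\uparrow(b,n,\Lambda)$ consists of nodes $t_h$, for $h$ in $b^{<M+1}$, and a map $f:b^{<n}\to\Lambda\cup\{v_h:h\in b^{<M}\}$ satisfying the following.
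\begin{enumerate}
\item[(i)] For $h$ in $b^{<M}$ and $d$ in $[b]$, we have $t_h\con d\sqsubseteq t_{h\con d}$.
\item[(ii)] For $h$ in $b^{<M}$, the set $f^{-1}(v_h)$ has $\sqsubseteq$-minimum $t_h$.
\item[(iii)] For $h$ in $b^M$, we have $|t_h|=n$.
\end{enumerate}
For $\ba$ in $\Lambda^{(b^{<M})}$ and $h$ in $b^M$, we set
\[P(\ba,h)=\big(f(\ba),\,t_h,\,(|t_{h\rs i}|)_{i<M}\big)\in\w^\uparrow(b,n,\Lambda)\times[n]^M.\]
Given a $1$-frame, we call the set $\{(f(a),t_d):a\in\Lambda,\,d\in[b]\}$ a \emph{line} with \emph{root} $t_\emptyset$. These are the one-dimensional subspaces of \cite{TT2}. Notice that the root is both the first occurrence of the variable and the node at which the leaves split.

\begin{thm}\label{tree_WHJ}
For all $b,\ell,r$ and $\ee>0$ there exists $n_0$ with the following property. For every $n\meg n_0$, every alphabet $\Lambda$ with $\ell$ letters, every $r$-coloring of $\w^\uparrow(b,n,\Lambda)$ and every $u:\w^\uparrow(b,n,\Lambda)\times[n]\to[0,1]$, there exists a monochromatic line $V$, with root $s$, such that
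\[\ave_{\zeta\in V}\,u(\zeta,|s|)\meg\ave u-\ee.\]
\end{thm}

\subsection{Proof of Theorem \ref{tree_WHJ}}
We need two lemmas.

\begin{lem}\label{cube}
For all $Q,\ell,r$ and $\ee>0$ there exists $L$ with the following property. Let $|\Lambda|=\ell$, let $c_1,...,c_Q$ be $r$-colorings of $(\Lambda^L)^Q\times[L]$ and let $U:(\Lambda^L)^Q\times[L]^Q\to[0,1]$. Then there exist variable words $w_1,...,w_Q$ of length $L$, with pivots $j_1,...,j_Q$, such that, writing $\mathbf{w}(\ba)=(w_q(a_q))_{q=1}^Q$ for $\ba$ in $\Lambda^Q$,
\begin{enumerate}
\item[(i)] for every $q$, the color $c_q(\mathbf{w}(\ba),j_q)$ depends only on $a_q$, and
\item[(ii)] $\ave_\ba U(\mathbf{w}(\ba),j_1,...,j_Q)\meg\ave U-\ee$.
\end{enumerate}
\end{lem}
\begin{proof}
Define recursively $N_q=\mathrm{WHJ}(\ell,r_q,\ee/Q)$, where
\[r_q=r^{Q(1+\Sigma_q)\ell^{Q+\Sigma_q}}\quad\text{and}\quad\Sigma_q=N_1+...+N_{q-1}.\]
Set $L=N_1\cdots N_Q$, and split the $q$-th copy of $[L]$ into intervals of length $N_q$. By averaging, fix for each $q$ the interval $J_q$ containing the $q$-th marked position, and the letters of the $q$-th word outside $J_q$. From now on the $q$-th word ranges over $\Lambda^{J_q}$ and the $q$-th position over $J_q$.

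We choose $w_Q,...,w_1$ in this order. At stage $q$, color each $y$ in $\Lambda^{J_q}$ by the list of all values $c_{q'}((x_1,...,x_Q),j)$ with $q'\neq q$, subject to the following conditions.
\begin{enumerate}
\item[(a)] We have $x_q=y$, $x_p\in[w_p]_\Lambda$ for $p>q$, and $x_p\in\Lambda^{J_p}$ for $p<q$.
\item[(b)] We have $j=j_{q'}$ if $q'>q$, and $j\in J_{q'}$ if $q'<q$.
\end{enumerate}
This uses at most $r_q$ colors.

Let $u(y,j)$ be the mean of $U$ when the $q$-th word and position are $y$ and $j$, the earlier ones are uniform, and for $p>q$ the $p$-th word is uniform in $[w_p]_\Lambda$ and the $p$-th position is $j_p$. Choose $w_q$ by applying Theorem \ref{WHJ} to this coloring and this weight.

Each stage lowers the mean of $U$ by at most $\ee/Q$, which gives (ii). Stage $q$ guarantees that changing $a_q$ does not affect $c_{q'}(\mathbf{w}(\ba),j_{q'})$ for any $q'\neq q$, which gives (i).
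\end{proof}

\begin{lem}\label{frames}
For all $b,\ell,r$, $M\meg0$ and $\ee>0$ there exist $n$ and a probability measure $\pi$ on $[n]^M$ with the following property. Let $|\Lambda|=\ell$, let $c$ be an $r$-coloring of $\w^\uparrow(b,n,\Lambda)\times[n]^M$ and let $u$ map this set into $[0,1]$. Then there exists an $M$-frame such that
\begin{enumerate}
\item[(i)] the color $c(P(\ba,h))$ depends only on $h$ and $(a_{h\rs i})_{i<M}$, and
\item[(ii)] $\ave_{\ba,h}u(P(\ba,h))\meg\ave_\pi u-\ee$,
\end{enumerate}
where $\ave_\pi$ is the mean with respect to the product of the uniform measure and $\pi$.
\end{lem}
\begin{proof}
For $M=0$ take $n=0$. We pass from $M$ to $M+1$. Let $n',\pi'$ be given by the inductive assumption for $r^{\ell b}$ colors and $\ee/2$. Let $L$ be given by Lemma \ref{cube} for $Q=b^{n'}$, for $r^{b\,\ell^{|b^{<n'}|}|[n']^M|}$ colors and for $\ee/2$. Set $n=n'+L$, and let $\pi$ be the product of $\pi'$ with the uniform measure on $\{n',...,n-1\}$. We index the $Q$ factors in Lemma \ref{cube} by the nodes $q$ of length $n'$.

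For $\rho$ in $b^L$, consider above each $q$ the chain $\{q\con(\rho\rs j):j<L\}$, and set
\[z(q,j,d)=q\con\rho^{\{j\}\to d}\in b^n.\]
If $\rho,q,j,d$ are uniform and independent, then $z(q,j,d)$ is uniform and independent of $j$. Thus $\ave_\pi u$ is the mean of $u(x,z(q,j,d),\bj\con(n'+j))$, where $x$ is uniform and $\bj$ has law $\pi'$. By averaging, fix $\rho$ and the letters at all nodes of length at least $n'$ outside the chains. A word is now a pair $(x',\mathbf{x})$, where $x'\in\Lambda^{(b^{<n'})}$ and $\mathbf{x}\in(\Lambda^L)^Q$ records the letters on the chains.

We define
\[c_q(\mathbf{x},j)=\big(c((x',\mathbf{x}),z(q,j,d),\bj\con(n'+j))\big)_{x',d,\bj}\]
and
\[U(\mathbf{x},(j_q)_q)=\ave_{x',q,d}\,\ave_{\bj\sim\pi'}\,u\big((x',\mathbf{x}),z(q,j_q,d),\bj\con(n'+j_q)\big).\]
Lemma \ref{cube} provides variable words $w_q$ with pivots $j_q$.

For $(x',q,\bj)$ in $\w^\uparrow(b,n',\Lambda)\times[n']^M$, consider the points
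\[\big((x',\mathbf{w}(\ba)),\,z(q,j_q,d),\,\bj\con(n'+j_q)\big),\qquad\ba\in\Lambda^Q,\ d\in[b].\]
Their color depends only on $(a_q,d)$. Let $c'(x',q,\bj)$ be the list of these $\ell b$ colors, and let $u'(x',q,\bj)$ be the mean of $u$ over these points. Then $\ave_{\pi'}u'\meg\ave_\pi u-\ee/2$. Apply the inductive assumption to $c'$ and $u'$ to obtain an $M$-frame $((t'_h),f')$.

For $|h|<M$ we set $t_h=t'_h$. For $|h|=M$ and $q=t'_h$ we set
\[t_h=q\con(\rho\rs j_q)\quad\text{and}\quad t_{h\con d}=z(q,j_q,d).\]
Let $f$ be equal to $f'$ on $b^{<n'}$, to $w_q(v_h)$ on the chain above $q=t'_h$, and to the fixed letters off the chains. On every other chain let $f$ be $w_q(a_q)$, with the letters $a_q$ fixed by averaging. This $(M+1)$-frame satisfies (ii). It satisfies (i) because $c(P(\ba,h\con d))$ is the entry with index $(a_h,d)$ of the $c'$-color of the corresponding point of the $M$-frame.
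\end{proof}

\begin{proof}[Proof of Theorem \ref{tree_WHJ}]
We prove the statement with $4\ee$ in place of $\ee$. Set $M=\mathrm{WHJ}(\ell b,r,\ee)$, and let $n_1,\pi$ be given by Lemma \ref{frames} for $M$, $\ee$ and $r(\lfloor1/\ee\rfloor+1)^M$ colors. Let $\bar\pi$ be the average of the $M$ marginals of $\pi$. We first treat the case $n=n_1$, with the uniform measure on $[n]$ replaced by $\bar\pi$.

Let $c$ and $u$ be given. Apply Lemma \ref{frames} to the coloring and the weight
\[(\zeta,\bj)\mapsto\big(c(\zeta),(\lfloor u(\zeta,j_i)/\ee\rfloor)_{i<M}\big)\quad\text{and}\quad(\zeta,\bj)\mapsto\ave_{i<M}u(\zeta,j_i),\]
and let $((t_h),f)$ be the resulting frame. Identify $(\Lambda\times[b])^M$ with $\Lambda^M\times b^M$. For $(y,h)$ in this set, consider all $\ba$ with $a_{h\rs l}=y(l)$ for every $l<M$. The points $(f(\ba),t_h)$ have a common color, which we call $\tilde c(y,h)$. The numbers $u((f(\ba),t_h),|t_{h\rs i}|)$ all lie within $\ee$ of their mean, which we call $\tilde u((y,h),i)$. We have $\ave\tilde u\meg\ave_{\bar\pi}u-\ee$.

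By Theorem \ref{WHJ}, there exists a variable word $w$ over $\Lambda\times[b]$, with pivot $i$, whose line is $\tilde c$-monochromatic and on which $\tilde u(\cdot,i)$ has mean at least $\ave_{\bar\pi}u-2\ee$. Write $w((a,d))=(w'(a),h_d)$, where $w'$ is a variable word over $\Lambda$ with the same wildcard set as $w$. The sequences $h_d$ have a common initial segment $h^*$ of length $i$, and $h_d(i)=d$.

In $f$, replace $v_h$ by the symbol of $w'$ at position $|h|$ whenever $h$ is an initial segment of some $h_d$. Replace all other variables by arbitrary letters, and call the result $g$. The variable $v$ replaces $v_{h^*}$, and otherwise only variables $v_h$ with $h^*\sqsubseteq h$. Hence
\[V=\{(g(a),t_{h_d}):a\in\Lambda,\,d\in[b]\}\]
is a line with root $t_{h^*}$. Its point with index $(a,d)$ has color $\tilde c(w'(a),h_d)$. So $V$ is monochromatic, and the mean of $u(\cdot,|t_{h^*}|)$ on $V$ is at least $\ave_{\bar\pi}u-3\ee$.

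Now let $n\meg\max(n_1,n_1/\ee)$. Let $p$ be uniform in $[n-n_1+1]$ and let $j$ have law $\bar\pi$. No value is taken by $p+j$ with probability more than $1/(n-n_1+1)$, so the law of $p+j$ is within $n_1/n\mik\ee$ of the uniform law on $[n]$ in total variation. By averaging, fix $p$, the digits of the leaf $z$ outside $\{p,...,p+n_1-1\}$, and the letters outside $\{(z\rs p)\con t:t\in b^{<n_1}\}$. What remains is a copy of $\w^\uparrow(b,n_1,\Lambda)$ on which $u(\cdot,p+j)$ has mean at least $\ave u-\ee$. Lines of this copy are lines of $\w^\uparrow(b,n,\Lambda)$, and the first part of the proof applies.
\end{proof}

\subsection{Consequences}
\begin{cor}\label{almost_all}
Let $\ee>0$, let $n$ be large in terms of $b$, $|\Lambda|$ and $\ee$, and let $A\subseteq\w^\uparrow(b,n,\Lambda)$. Then, with at most $\ee n|\w^\uparrow(b,n,\Lambda)|$ exceptions, for every $(\zeta,j)$ in $A\times[n]$ there exists a line $V$ with $\zeta\in V\subseteq A$ whose root has length $j$.
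\end{cor}
\begin{proof}
Color by membership in $A$, and let $u$ be the indicator of the exceptional pairs. If $\ave u>\ee$, then Theorem \ref{tree_WHJ} gives a monochromatic line, with root $s$, containing a point $\zeta$ for which $(\zeta,|s|)$ is exceptional. This line lies in $A$, a contradiction.
\end{proof}

\section{Main result}

\subsection{The inductive step}
The following proposition adds one level to the subtree under construction.

\begin{prop}\label{step}
Let $\Omega$ be a probability space, let $L\subseteq\nn$ be infinite and let $\delta>0$. For $n$ in $L$, let $C_n\subseteq\Omega\times Y(\Lambda)$ have measure at least $\delta$. Then there exist
\begin{enumerate}
\item[(i)] integers $j<p$ with $j\in L$, a node $s\in b^j$ and a set $\alpha\subseteq b^{<p}$ with $\sqsubseteq$-minimum $s$,
\item[(ii)] nodes $t_d\in b^p$ with $s\con d\sqsubseteq t_d$ for $d$ in $[b]$, a letter $a^*$ and a digit $d^*$, and
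\item[(iii)] a number $\delta'>0$ and an infinite set $L'\subseteq L\setminus[p]$,
\end{enumerate}
such that, for every $n$ in $L'$, the set of all $(\omega,x,y)$ in $\Omega\times Y(\Lambda)$ satisfying
\begin{equation}\label{one_step}
\begin{split}
&(\omega,x^{\alpha\to a},t_d\con y)\in C_n\text{ for all }a\in\Lambda\text{ and }d\in[b],\text{ and}\\
&(\omega,x^{\alpha\to a^*},t_{d^*}\con y)\in C_j
\end{split}
\end{equation}
has measure at least $\delta'$.
\end{prop}
\begin{proof}
Let $N\meg1$ be large enough for Theorem \ref{tree_WHJ} with two colors and $\ee=\delta^2/8$. Split $L$ into consecutive sets $I_0,I_1,...$ of cardinality $N$, and set $g_i=\ave_{n\in I_i}\one_{C_n}$. A sum of $R$ of these functions has squared $L_2$-norm at least $R^2\delta^2$. So, if $R\meg2/\delta^2$, two of them have inner product at least $\delta^2/2$. By Ramsey's theorem, some $g_i$ has such an inner product with infinitely many others.

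Write this $I_i$ as $\{l_0<...<l_{N-1}\}$, and set $p=l_N=l_{N-1}+1$. For infinitely many $n$ in $L\setminus[p]$, the average over $k<N$ of the measure of $C_{l_k}\cap C_n$ is at least $\delta^2/2$. Fix such an $n$.

By averaging, fix the digits of the branch at the positions in $[p]\setminus I_i$. For $h$ in $b^{<N+1}$, let $\iota(h)$ be the sequence of length $l_{|h|}$ which has digit $h(k)$ at position $l_k$ for $k<|h|$, and the fixed digits elsewhere. Then $\iota(h)\con d\sqsubseteq\iota(h\con d)$.

Suppose that we also fix $\omega$, the part $y$ of the branch from position $p$ on, and the letters outside $\iota(b^{<N})$. The remaining coordinates then form a copy of $\w^\uparrow(b,N,\Lambda)$. Color this copy by membership in $C_n$, and set
\[u(\zeta,k)=\one[\zeta\in C_{l_k}\cap C_n].\]
With probability at least $\delta^2/4$ over the choices just made, we have $\ave u\meg\delta^2/4$. In that case Theorem \ref{tree_WHJ} gives a monochromatic line of positive weight. This line is contained in $C_n$ and meets $C_{l_k}$, where $k$ is the length of its root. Applying $\iota$, we obtain data $(j,s,\alpha,(t_d),a^*,d^*)$ as in (i) and (ii), and letters on $\iota(b^{<N})$, for which \eqref{one_step} holds.

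Hence the set of all $(\omega,x,y)$ satisfying \eqref{one_step} for some data has measure at least $(\delta^2/4)|\Lambda|^{-|b^{<N}|}$. The number of possible data is finite and does not depend on $n$. Two applications of the pigeonhole principle complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{measurable}}
We shrink the sets $B_n$, using the pigeonhole principle and the inner regularity of $\mu$. Thus we may assume that there exist $a_0$, $d_0$, $\delta_0>0$ and an infinite set $L_0$ such that, for every $n$ in $L_0$, the set $B_n$ is closed, has measure at least $\delta_0$, and satisfies
\begin{equation}\label{frozen}
x(z\rs n)=a_0\ \text{ and }\ z(n)=d_0\quad\text{for all }(x,z)\in B_n.
\end{equation}

We construct $S$ level by level. At stage $i$ we have the following objects.
\begin{enumerate}
\item[(a)] Elements $n_0<...<n_{i-1}$ of $L_0$, an integer $p_i$ larger than all of them, an infinite set $L_i\subseteq L_0\setminus[p_i]$ and a number $\delta_i>0$.
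\item[(b)] Sets $S(k)\subseteq b^{n_k}$, for $k<i$, and $U_i\subseteq b^{p_i}$, such that $S(0),...,S(i-1),U_i$ are the levels of a finite strong subtree.
\item[(c)] Pairwise disjoint sets $\alpha_s\subseteq b^{<p_i}$ with minimum $s$, for $s$ in $S_i=\bigcup_{k<i}S(k)$.
\end{enumerate}
For $\ba$ in $\Lambda^{S_i}$, let $x[\ba]$ be obtained from $x$ by writing $a_s$ on each $\alpha_s$. For $n$ in $L_i$, let $C^i_n$ be the set of all $(x,y)$ in $Y(\Lambda)$ such that, for every $\ba$ in $\Lambda^{S_i}$ and $t$ in $U_i$,
\begin{enumerate}
\item[(1)] $(x[\ba],t\con y)\in B_n$, and
\item[(2)] $(x[\ba],t\con y)\in B_{n_k}$ for every $k<i$ such that $\ba\equiv a_0$ on $S(k)$ and $t(n_k)=d_0$.
\end{enumerate}
We require that $\mu(C^i_n)\meg\delta_i$ for all $n$ in $L_i$. This holds for $i=0$, with $p_0=0$ and $U_0=\{\emptyset\}$.

Suppose that stage $i$ has been reached. Identify a word $x$ with a pair $(\omega,\hat x)$, where $\omega$ is the restriction of $x$ to the nodes extending no element of $U_i$, and $\hat x$ is the word over the alphabet $\Lambda^{U_i}$ given by
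\[\hat x(s)=(x(t\con s))_{t\in U_i}.\]
This identifies $Y(\Lambda)$ with $\Omega\times Y(\Lambda^{U_i})$ and preserves the measure. Apply Proposition \ref{step} to the sets $C^i_n$, indexed by $n-p_i$. With the resulting objects, we set
\[n_i=p_i+j,\qquad p_{i+1}=p_i+p,\qquad L_{i+1}=p_i+L',\qquad\delta_{i+1}=\delta',\]
\[S(i)=\{t\con s:t\in U_i\},\qquad U_{i+1}=\{t\con t_d:t\in U_i,\,d\in[b]\},\]
and $\alpha_{t\con s}=\{t\con s':s'\in\alpha\}$ for $t$ in $U_i$.

The second condition in \eqref{one_step}, together with (1) and \eqref{frozen}, shows that $a^*$ is constantly $a_0$ and that $d^*=d_0$. Now let $(x,y)$ satisfy \eqref{one_step}. The first condition there gives (1) at stage $i+1$, as well as (2) for $k<i$. The second gives (2) for $k=i$. Hence $\mu(C^{i+1}_n)\meg\delta_{i+1}$ for all $n$ in $L_{i+1}$, and the construction continues.

The set $S=\bigcup_iS(i)$ is a strong subtree with levels $(n_i)$. For each $i$ pick a point $(x_i,y_i)$ in one of the sets $C^i_n$, and let $x$ be the limit of a subsequence of $(x_i)$. Let $f$ be equal to $v_s$ on $\alpha_s$ for every $s$ in $S$, and to $x$ elsewhere. Since $p_{i+1}\mik n_{i+1}$, this is an $S$-variable word.

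Finally, let $\ba\in\Lambda^S$ be equal to $a_0$ on $S(k)$, and let $z$ be a branch of $S$ with $z(n_k)=d_0$. For every $i>k$ we have $z\rs p_i\in U_i$, and so by (2)
\[\big(x_i[\ba\rs S_i],\,(z\rs p_i)\con y_i\big)\in B_{n_k}.\]
Along the chosen subsequence these points converge to $(f(\ba),z)$. Since $B_{n_k}$ is closed, it contains $(f(\ba),z)$.\qed

\subsection{Proof of Theorem \ref{tree_DCS}}
Apply Theorem \ref{measurable} to the sets
\[B_n=\{(x,z)\in Y(\Lambda):(x\rs b^{<n},z\rs n)\in A\}.\]
Let $s\in S(i)$ and $\ba\in\Lambda^S$. Changing $\ba$ to $a_0$ on $S(i)$ does not affect $f(\ba)\rs b^{<n_i}$, and $S$ has a branch extending $s\con d_0$. Hence $(f(\ba)\rs b^{<n_i},s)$ belongs to $A$.\qed

\section{Generalization to products of words}
The auxiliary space in Proposition \ref{step} allows us to treat several trees, each with its own word and its own branch.

\begin{thm}\label{products}
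Let $\kappa\meg1$ and let $(B_n)$ be measurable subsets of $Y(\Lambda)^\kappa$ whose measures do not tend to zero. Then there exist integers $n_0<n_1<...$ and, for every $q$ in $[\kappa]$, a letter $a_q$, a digit $d_q$, a strong subtree $S^q$ with levels $(n_{i\kappa+q})_i$ and an $S^q$-variable word $f_q$, with the following property. For all $i$ and $q$, all $\ba^p\in\Lambda^{S^p}$ and all branches $z_p$ of $S^p$ $(p<\kappa)$, we have
\[(f_p(\ba^p),z_p)_{p<\kappa}\in B_{n_{i\kappa+q}},\]
provided that $\ba^q\equiv a_q$ on $S^q(i)$ and $z_q(n_{i\kappa+q})=d_q$.
\end{thm}
\begin{proof}
Shrink the sets $B_n$ to closed sets which satisfy \eqref{frozen} in the $q$-th factor, with $a_q$ and $d_q$, for every $q$. Run the construction of Section 5 with one set $L_i$, but with a separate integer $p_i$ and separate objects (b) and (c) for each factor. The set $C^i_n$ now consists of tuples $(x_p,y_p)_{p<\kappa}$. Conditions (1) and (2) range over a substitution and a node in every factor, and the restriction in (2) concerns only the factor $k$ modulo $\kappa$.

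At stage $i$, apply Proposition \ref{step} to the factor $i$ modulo $\kappa$. All other factors are included in $\Omega$, and their objects are left unchanged. The verification of (1) and (2) is the same as before. Every factor is treated infinitely often, so the passage to the limit applies to all factors simultaneously.
\end{proof}

The finite consequence below is the density version of the Hales--Jewett theorem of \cite[Section 4]{TT2} for products of the spaces $\w^\uparrow(b,n,\Lambda)$.

\begin{cor}
For all $b,\ell,\kappa,M$ and $\delta>0$ there exists $n_*$ with the following property. If $n\meg n_*$ and $|\Lambda|=\ell$, then every subset of $\w^\uparrow(b,n,\Lambda)^\kappa$ of density at least $\delta$ contains a set of the form
\[\prod_{q<\kappa}\big\{(f_q(\ba),t^q_h):\ba\in\Lambda^{(b^{<M})},\,h\in b^M\big\}.\]
Here each $((t^q_h),f_q)$ is an $M$-frame, and $|t^q_h|=n_{|h|\kappa+q}$ for $|h|<M$, for some increasing sequence $(n_i)$.
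\end{cor}
\begin{proof}
Suppose that there are counterexamples $A_n$ for infinitely many $n$. For these $n$, let $B_n$ be the set of points of $Y(\Lambda)^\kappa$ whose restriction to level $n$ belongs to $A_n$. For all other $n$, let $B_n$ be empty. Apply Theorem \ref{products} and set $n=n_{M\kappa}$. The frozen letters and digit do not affect the restriction to level $n$. Hence the first $M$ levels of the trees $S^q$, together with the restrictions of their branches and of the words $f_q$, give a set of the required form inside $A_n$. This is a contradiction.
\end{proof}

\begin{rem}
The levels of the trees in Theorem \ref{products} alternate, as is allowed for the vector complete skew subtrees of \cite{TT2}. Our argument does not give a common level set for the $\kappa$ trees, and we leave open whether this can be achieved.
\end{rem}

\begin{thebibliography}{DKK}
\bibitem[CS]{CS} T. J. Carlson and S. G. Simpson, \emph{A dual form of Ramsey's theorem}, Adv. Math. 53 (1984), 265--290.
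\bibitem[DKK]{DKK} P. Dodos, V. Kanellopoulos and N. Karagiannis, \emph{A density version of the Halpern--L\"auchli theorem}, Adv. Math. 244 (2013), 955--978.
\bibitem[DKT]{DKT} P. Dodos, V. Kanellopoulos and K. Tyros, \emph{A density version of the Carlson--Simpson theorem}, J. Eur. Math. Soc. 16 (2014), 2097--2164.
\bibitem[FK]{FK} H. Furstenberg and Y. Katznelson, \emph{A density version of the Hales--Jewett theorem}, J. Anal. Math. 57 (1991), 64--119.
\bibitem[HJ]{HJ} A. W. Hales and R. I. Jewett, \emph{Regularity and positional games}, Trans. Amer. Math. Soc. 106 (1963), 222--229.
\bibitem[P]{Pol} D. H. J. Polymath, \emph{A new proof of the density Hales--Jewett theorem}, Ann. of Math. 175 (2012), 1283--1327.
\bibitem[Sh]{Sh} S. Shelah, \emph{Primitive recursive bounds for van der Waerden numbers}, J. Amer. Math. Soc. 1 (1988), 683--697.
\bibitem[TT1]{TT1} S. Todorcevic and K. Tyros, \emph{A disjoint union theorem for trees}, arXiv:1407.7292.
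\bibitem[TT2]{TT2} S. Todorcevic and K. Tyros, \emph{A Dual Ramsey theorem for trees}, arXiv:2207.14599.
\bibitem[V]{V} P. Varnavides, \emph{On certain sets of positive density}, J. London Math. Soc. 34 (1959), 358--360.
\bibitem[W]{W} M. N. Walsh, \emph{Norm convergence of nilpotent ergodic averages}, Ann. of Math. 175 (2012), 1667--1688.
\end{thebibliography}

\end{document}
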